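\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textheight=8.77in, textwidth=6.6in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{parityconjecture}{Parity Conjecture}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{TwoRemarks}{Two Remarks}

\newcommand{\CL}{\mathrm{CL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Etor}{E_{\mathrm{tor}}(\Q)}
\numberwithin{equation}{section}

\begin{document}

\title[Class numbers, torsion subgroups, and quadratic twists]{An elementary approach to class numbers, torsion subgroups, and quadratic twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

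\begin{abstract}
For an elliptic curve $E/\Q$ of rank $r$, Blum, Choi, Hoey, Iskander, Lakein, and Martinez constructed homomorphisms $E(\Q)\to\CL(-D)$. They deduced that there are $\gg_\varepsilon X^{\frac12-\varepsilon}$ fundamental discriminants $-X<-D<0$ for which the twist $E_{-D}$ has positive rank, $\Etor$ embeds in $\CL(-D)$, and $h(-D)$ has an effective lower bound of order $\log(D)^{\frac r2}$. We give short elementary proofs of both results. The homomorphism property comes from one polynomial congruence and Gauss's lemma, and the class number bound needs no heights. Under the Parity Conjecture the twists can be taken of rank at least $2$, provided that some twist by an even negative fundamental discriminant has root number $1$. The original argument also needs this proviso, and we show that the original hypothesis does not imply it. For the curves affected, we obtain the conclusion with odd discriminants.
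\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec1}

Let $\CL(-D)$ be the class group of the imaginary quadratic field of discriminant $-D$, and let $h(-D)$ be its order. Siegel's estimate $h(-D)\gg_\varepsilon D^{\frac12-\varepsilon}$ is ineffective, and for decades the best effective substitute, due to Goldfeld, Gross, Zagier, and Oesterl\'e \cite{Oesterle}, had size about $\log(D)$. The recently announced exclusion of Landau--Siegel zeros \cite{OpenAI} gives an effective bound of size $\sqrt D/\log(D)$; see \cite{Granville}. We use none of these results.

Elliptic curves give information about the structure of $\CL(-D)$ as well as its size. Buell \cite{Buell} and Soleng \cite{Soleng} found homomorphisms from groups of rational points to class groups. These are instances of the Mazur--Tate pairing \cite{BuellCall, MazurTate}, and Gillibert \cite{Gillibert} obtains them by specializing line bundles on integral models. Griffin, Ono, and Tsai \cite{G-O, G-O-T} used such maps to bound class numbers from below. Kulkarni and Levin \cite{KulkarniLevin} used Hilbert's irreducibility theorem to find $\gg X^{\frac12}/\log(X)^2$ discriminants $-X<-D<0$ for which the $m$-rank of $\CL(-D)$ is at least that of $\Etor$.

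The exponent $\frac12$ also occurs in the study of quadratic twists. Write $r_\Q(E)$, $N(E)$, and $w(E)$ for the rank, conductor, and root number of $E$. Gouv\^ea and Mazur \cite{GouveaMazur} found $\gg_\varepsilon X^{\frac12-\varepsilon}$ twists of rank at least $2$, subject to the following conjecture.

\begin{parityconjecture}
Every elliptic curve $E/\Q$ satisfies $(-1)^{r_\Q(E)}=w(E)$.
\end{parityconjecture}

Blum, Choi, Hoey, Iskander, Lakein, and Martinez \cite{Blum} treated class numbers, torsion, and twists within a single family of discriminants. The purpose of this paper is to give a simpler proof of their theorem. Fix an elliptic curve
$$E:\ y^2=f(x):=x^3+a_4x+a_6,\qquad a_4,a_6\in\Z,$$
and let $E_{-D}$ be the twist $-\frac D4\,y^2=f(x)$. For integers $u$ and $v$, put
$$d_E(u,v):=v\,(u^3+a_4uv^2-a_6v^3)=-v^4f(-u/v),\qquad D_E(u,v):=4\,d_E(u,v).$$
As in \cite{Blum}, call $(u,v)$ \emph{map-suitable} when $u,\ v,\ 3u^2+a_4v^2,\ d_E(u,v)>0$. If in addition $-D_E(u,v)$ is fundamental, \cite{Blum} defines a map $\Phi_{u,v}$, which we recall in Section~\ref{sec2}. We first reprove \cite[Theorem~1.1]{Blum}.

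\begin{theorem}\label{thm:hom}
For every map-suitable pair $(u,v)$ with $-D_E(u,v)$ fundamental, $\Phi_{u,v}$ is a group homomorphism from $E(\Q)$ to $\CL(-D_E(u,v))$.
\end{theorem}

The main theorem involves several constants, whose values will play no role in the proof. Let $\mathcal P=\{P_1,\dots,P_r\}\subset E(\Q)$ be linearly independent, with regulator $R_\Q(\mathcal P)$, and let $G$ be a subgroup of $\Etor$. Write $h_W$ and $\hat h$ for the Weil and canonical heights, and $\Omega_r$ for the volume of the unit ball in $\R^r$. Set
\begin{gather*}
c_G(\mathcal P):=\frac{|G|\,\Omega_r}{\sqrt{R_\Q(\mathcal P)}},\qquad
d(\mathcal P):=\max_{\delta_i\in\{0,\pm1\}}2\hat h\Big(\sum_{i}\delta_iP_i\Big),\\
\delta(E):=\frac{h_W(j(E))}8+\frac{h_W(\Delta(E))}{12}+\frac53,\qquad
T_E(u,v,\varepsilon):=\frac18\log\bigg(\frac{4\,d_E(u,v)^{1-\varepsilon}}{uv+v^2}\bigg)-\frac{\delta(E)}4 .
\end{gather*}
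Finally, call $E$ \emph{sign-suitable} if $w(E_{-D})=1$ for at least one even fundamental discriminant $-D<0$.

\begin{theorem}\label{thm:main}
Fix $\mathcal P$ and $G$ as above, together with $0<\varepsilon_1<\frac12$ and $0\le\alpha<\frac12-\varepsilon_1$. Let $\Psi_E$ consist of the negative fundamental discriminants $-D=-D_E(u,v)$, where $u,v>0$, that have these three properties.
\begin{enumerate}
\item The point $\big(-\frac uv,\frac1{v^2}\big)$ of $E_{-D}(\Q)$ is not torsion.
\item The number $T:=T_E(u,v,\varepsilon_1)$ exceeds $\frac\alpha8\log(d_E(u,v))+\frac{d(\mathcal P)}4$, and
$$h(-D)\ge c_G(\mathcal P)\Big(T^{\frac r2}-r\sqrt{d(\mathcal P)}\;T^{\frac{r-1}2}\Big).$$
\item The group $\Etor$ embeds in $\CL(-D)$.
\end{enumerate}
For each $\varepsilon_2>0$, as $X\to\infty$ we then have
\begin{equation}\label{eq:count}
\#\{-X<-D<0:\ -D\in\Psi_E\}\gg_{\varepsilon_2}X^{\frac12-\varepsilon_2}.
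\end{equation}
If $E$ is sign-suitable, $4N(E)\mid a_4,a_6$, and the Parity Conjecture holds, then \eqref{eq:count} remains true with the further condition $r_\Q(E_{-D})\ge2$.
\end{theorem}

\begin{TwoRemarks}\ \

\noindent(1) The unconditional assertion is exactly that of \cite[Theorem~1.2]{Blum}. Our proof is effective, and it allows the class number bound to be replaced by any fixed power of $\log(D)$, whatever the rank of $E$.

\noindent(2) In place of sign-suitability, the conditional assertion in \cite{Blum} assumes that $N(E)$ is not a square. This implies sign-suitability unless $N(E)$ is twice a square, but there is a curve of conductor $338$ that is not sign-suitable (Proposition~\ref{prop:sign}). For such a curve the Parity Conjecture makes all the ranks in question odd, so the assertion as printed would require rank at least $3$. We do not prove that. Neither does the argument of \cite{Blum}, which obtains root number $1$ by applying formula \eqref{eq:coprime} below when $D$ and $N(E)$ are both even. Thus Theorem~\ref{thm:main} contains every case of the printed assertion in which the required sign occurs at all. In the remaining cases, we prove the assertion with $-d_E(u,v)$ in place of $-4d_E(u,v)$ (Proposition~\ref{prop:odd}).
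\end{TwoRemarks}

The proof in \cite{Blum} constructs a Bhargava cube and checks the integrality of its entries by means of six identities and two divisibility relations. It then appeals to Silverman's height bounds, to a lattice point count of Griffin and Ono, and to results of Gouv\^ea and Mazur on square-free values and on torsion in twists. We need none of these, and no integral models or biextensions. The unconditional results use only textbook facts about quadratic fields and forms, together with the Nagell--Lutz theorem: the affine rational torsion points of an integral short Weierstrass equation have integer coordinates \cite[Corollary~VIII.7.2]{Silverman}. We do not revisit the explicit estimates in \cite[Theorems~1.3 and~3.3]{Blum}, which our proof does not require.

Section~\ref{sec2} proves Theorem~\ref{thm:hom}. Section~\ref{sec3} bounds the class number using a few split primes. Section~\ref{sec4} sieves a single congruence class of pairs $(u,v)$ and deduces Theorem~\ref{thm:main}. Appendix~\ref{Appendix}, on which neither theorem depends, justifies the second remark.

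\section{The homomorphism $\Phi_{u,v}$}\label{sec2}

Let $(u,v)$ be as in Theorem~\ref{thm:hom}, and write $d:=d_E(u,v)$. Then $R:=\Z[\sqrt{-d}]$ is the ring of integers of $\Q(\sqrt{-d})$. Since $v\mid d$, the integer $v$ is square-free and its prime factors ramify in $R$.

We use two standard facts. First, a positive definite form $nX^2+2bXY+cY^2$ of discriminant $-4d$ corresponds in $\CL(-4d)$ to the ideal $(n,b-\sqrt{-d})$, which has norm $n$ \cite[Theorem~7.7]{Cox}. Second, Gauss's lemma holds over the Dedekind domain $R$: the \emph{content} of a polynomial, meaning the ideal generated by its coefficients, is multiplicative.

The curve $E$ contains the point
$$Q=(x_0,y_0):=\Big(-\frac uv,\ \frac{\sqrt{-d}}{v^2}\Big).$$
Given an affine point $P=(x,y)=\big(\frac A{C^2},\frac B{C^3}\big)\in E(\Q)$, with $C>0$ and $\gcd(AB,C)=1$, put
$$a:=Av+C^2u=vC^2(x-x_0),\qquad g:=\gcd(C,v),\qquad n:=\frac{va}{g^2},$$
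and define an ideal of $R$ by
$$I(P):=\big(v^2C^3(x-x_0),\ v^2C^3(y-y_0)\big).$$

\begin{lemma}\label{lem:ideal}
The number $n$ is a positive integer coprime to $C$. If $b$ is an integer with $b\equiv v^2y\pmod n$, then $n\mid b^2+d$ and $I(P)=g^2\,(n,\,b-\sqrt{-d})$.
\end{lemma}

\begin{proof}
Map-suitability gives $x_0<0$ and $f(x_0)<0<f'(x_0)$. So $f$ is increasing and negative on $(-\infty,x_0]$, which forces $x>x_0$ and $n>0$. As $v$ is square-free, $v/g$ is coprime to $C$, and hence so is $n=A(v/g)^2+C\,(C/g)(v/g)\,u$. The divisibility $n\mid b^2+d$ follows from
\begin{equation}\label{eq:divide}
v^4y^2+d=v^4\big(f(x)-f(x_0)\big)=n\cdot\frac{g^2}{C^2}\cdot v^2(x^2+xx_0+x_0^2+a_4),
\end{equation}
in which the last two factors lie in $\Z[1/C]$.

By definition, $I(P)=g^2(Cn,\gamma)$ with $\gamma:=B(v/g)^2-(C^3/g^2)\sqrt{-d}$. Modulo $C$, the element $\gamma$ is the unit $B(v/g)^2$, so $(Cn,\gamma)=(n,\gamma)$. Modulo $n$, it is $b-\sqrt{-d}$ times the unit $C^3/g^2$.
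\end{proof}

In \cite{Blum}, $\Phi_{u,v}(P)$ is defined to be the class of the form $nX^2+2bXY+\frac{b^2+d}nY^2$, and the point at infinity $\mathcal O$ is sent to the identity. By Lemma~\ref{lem:ideal},
\begin{equation}\label{eq:norm}
\Phi_{u,v}(P)=[I(P)]\qquad\text{and}\qquad \Nm I(P)=g^4n=g^2va .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
The ideals $I(P)$ and $I(-P)$ are conjugate, so their classes are inverse. It therefore suffices to show that $I(P_1)I(P_2)I(P_3)$ is principal whenever three affine rational points $P_i=(x_i,y_i)$ have sum $\mathcal O$. Let $C_i,a_i,g_i$ be the integers attached to $P_i$, and put $C:=C_1C_2C_3$.

The $P_i$ are cut out, with multiplicity, by a rational line $y=\lambda x+\nu$. In terms of the cubic form $F(X,Y,Z):=Y^2Z-X^3-a_4XZ^2-a_6Z^3$, this says that
\begin{equation}\label{eq:line}
F(X,\ \lambda X+\nu Z,\ Z)=\prod_{i=1}^3(x_iZ-X).
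\end{equation}
The right side becomes integral when multiplied by $C^2$. The coefficients of $X^2Z$ and $Z^3$ on the left are $\lambda^2$ and $\nu^2-a_6$, so $C\lambda$ and $C\nu$ are integers. Hence
$$\beta:=Cv^2(y_0-\lambda x_0-\nu)\in R,$$
and taking $(X,Z)=(x_0,1)$ in \eqref{eq:line} gives $\Nm\beta=C^2v^4\prod_i(x_i-x_0)=v\,a_1a_2a_3$.

Now let $S$ be an indeterminate. The line of slope $S$ through $Q$ meets $y=\lambda x+\nu$ in the point with projective coordinates
$$W:=(C\lambda-CS)\cdot(v^2x_0,\,v^2y_0,\,v^2)+\beta\cdot(1,\,S,\,0)\ \in R[S]^3 .$$
Indeed, at $W$ we have $Y-\lambda X-\nu Z=(\lambda-S)\beta+\beta(S-\lambda)=0$. Since $y_i=\lambda x_i+\nu$, we also have
$$x_iZ-X=Cv^2(\lambda-S)(x_i-x_0)-\beta=Cv^2\big((y_i-y_0)-(x_i-x_0)S\big).$$
Thus \eqref{eq:line} becomes
\begin{equation}\label{eq:key}
F(W)=\prod_{i=1}^3v^2C_i^3\big((y_i-y_0)-(x_i-x_0)S\big).
\end{equation}
By Gauss's lemma, the right side has content $I(P_1)I(P_2)I(P_3)$. The left side satisfies
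$$F(W)\equiv(C\lambda-CS)^3\,F(v^2x_0,v^2y_0,v^2)=0\pmod{\beta R[S]},$$
because $Q$ lies on $E$. Therefore $I(P_1)I(P_2)I(P_3)=\beta\,\mathfrak b$ for an integral ideal $\mathfrak b$, and \eqref{eq:norm} gives $\Nm\mathfrak b=(vg_1g_2g_3)^2$. Every prime factor of this number ramifies, so only one ideal has this norm. Hence $\mathfrak b=(vg_1g_2g_3)$ is principal.
\end{proof}

\begin{remark}
Describing the class pairing by the primes at which $P$ and $Q$ are congruent is standard (cf.\ \cite{BuellCall, Gillibert}). The integrality and positivity in Lemma~\ref{lem:ideal}, the norm of $\beta$, and the next corollary also appear in \cite[Section~2]{Blum}. What replaces the Bhargava cube is \eqref{eq:key}.
\end{remark}

\begin{corollary}\label{cor:torsion}
If $v>1$ and $v(Av+u)<d$ for every affine point $(A,B)\in\Etor$, then $\Phi_{u,v}$ embeds $\Etor$ in $\CL(-4d)$.
\end{corollary}

\begin{proof}
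By Nagell--Lutz such a point has $C=g=1$, so its form properly represents $n=v(Av+u)$, and $1<n<d$. The principal form $X^2+dY^2$ properly represents no integer in this range.
\end{proof}

\section{Lower bound for the class number}\label{sec3}

We do not count rational points of bounded height. Instead we use the classical observation that small split primes produce many reduced forms (cf.\ \cite{Oesterle}).

\begin{lemma}\label{lem:split}
Let $d>1$ be an integer, and let $p_1,\dots,p_k$, with $k\ge1$, be distinct odd primes such that $\big(\frac{-d}{p_i}\big)=1$. Then the number of classes of primitive positive definite forms of discriminant $-4d$ satisfies
$$h(-4d)\ge s^k,\qquad\text{where } s:=\frac{\log(d)}{2\log(p_1\cdots p_k)} .$$
\end{lemma}

\begin{proof}
There are at least $s^k$ integers $n=\prod p_i^{e_i}$ with $0\le e_i<s$, and each is odd and less than $\sqrt d$. By Hensel's lemma and the Chinese Remainder Theorem, for each of them we can solve $b^2+d=nc$ in integers with $|2b|<n$. Then $\gcd(n,2b)=1$ and $c>n$, so $nX^2+2bXY+cY^2$ is primitive and reduced. Distinct reduced forms are not properly equivalent \cite[Theorem~2.8]{Cox}.
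\end{proof}

\section{A square-free sieve}\label{sec4}

Fix $t>0$ such that $f<0<f'$ on $(-\infty,-t]$, and let
$$\mathcal B(Y):=\{(u,v)\in\Z^2:\ 2tY<u\le4tY,\ \ Y<v\le2Y\}.$$
On this box $t<u/v<4t$, so every pair is map-suitable and
\begin{equation}\label{eq:size}
u\asymp v\asymp Y,\qquad d_E(u,v)\asymp Y^4 .
\end{equation}
Implied constants may depend on $E$ and on the other fixed data, but not on $Y$ or on the parameters $p$ and $z$ below.

The next proposition is a simple instance of the square-free sieve of Gouv\^ea--Mazur \cite{GouveaMazur} and Greaves \cite{Greaves}. We include a proof. It follows Greaves's lattice argument, which in degree three reduces to the spacing of fractions.

\begin{proposition}\label{prop:sieve}
Let $v_0$ and $M$ be positive integers such that $p^2\nmid d_E(1,v_0)$ for every prime $p\mid M$. For large $Y$, there are $\gg Y^2$ pairs $(u,v)\in\mathcal B(Y)$ with $(u,v)\equiv(1,v_0)\pmod M$ and $d_E(u,v)$ square-free.
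\end{proposition}

\begin{proof}
If $p\nmid\Delta(E)$ and $p^2\mid d_E(u,v)$, then one of the following holds:
\begin{enumerate}
\item[(a)] $p^2\mid v$, or $p$ divides both $u$ and $v$;
\item[(b)] $p\nmid v$, and $u\equiv-\omega v\pmod{p^2}$ for one of the at most three roots $\omega$ of $f$ modulo $p^2$.
\end{enumerate}
So for such $p$, the proportion $\rho_p$ of pairs modulo $p^2$ with $p^2\mid d_E(u,v)$ is at most $5/p^2$. The pair $(1,p)$ shows that $\rho_p<1$ for every $p$. Hence $c:=M^{-4}\prod_{p\nmid M}(1-\rho_p)>0$. Fix $z>M|\Delta(E)|$. By the Chinese Remainder Theorem, as $Y\to\infty$ a proportion at least $c-o(1)$ of the pairs in $\mathcal B(Y)$ are congruent to $(1,v_0)$ modulo $M^2$ and have $p^2\nmid d_E(u,v)$ for all $p\le z$.

From these we discard the pairs satisfying (a) for some $p>z$, of which there are $\ll\sum_{p>z}Y^2/p^2\ll Y^2/z$. The remaining pairs are coprime. If two of them satisfy (b) with the same $p$ and $\omega$, then $uv'-u'v$ is a nonzero multiple of $p^2$, so
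$$\Big|\frac uv-\frac{u'}{v'}\Big|\ge\frac{p^2}{4Y^2}.$$
All these fractions lie in $(t,4t)$, so each $p$ accounts for $O(1+Y^2/p^2)$ pairs. Moreover, (b) implies that $p^2$ divides $d_E(u,v)/v\asymp Y^3$, so that $p\ll Y^{\frac32}$. In total we discard $O(Y^2/z+Y^{\frac32})$ pairs, and it remains to take $z$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $v_0:=2$ and $M_0:=4$, so that $d_E(1,v_0)\equiv2\pmod4$. Fix an integer $k>\frac r2$. A nonzero integer is a quadratic residue modulo infinitely many primes, so we may choose distinct odd primes $p_1,\dots,p_k$ with $\big(\frac{-d_E(1,v_0)}{p_i}\big)=1$. Proposition~\ref{prop:sieve}, with $M:=M_0\,p_1\cdots p_k$, provides $\gg Y^2$ pairs $(u,v)\in\mathcal B(Y)$ for which $d:=d_E(u,v)$ is square-free and congruent to $d_E(1,v_0)$ modulo $M$. In particular, $-4d$ is fundamental. We claim that all of these pairs have properties (1)--(3) once $Y$ is large.

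(1) The substitution $(\xi,\eta)=(-dx,d^2y)$ takes $E_{-4d}$ to $\eta^2=\xi^3+a_4d^2\xi-a_6d^3$, and it takes our point to $(du/v,\,d^2/v^2)$. The double of this point has
$$\xi=\Big(\frac{3u^2+a_4v^2}2\Big)^2-\frac{2du}v .$$
This is not an integer, because $u$ is odd, $a_4v$ is even, and $v\mid d$. By Nagell--Lutz, the point is not torsion.

(2) By \eqref{eq:size}, we have $T=\frac18\big(\frac12-\varepsilon_1\big)\log(d)+O(1)$. The first inequality follows since $\alpha<\frac12-\varepsilon_1$. Lemma~\ref{lem:split} gives $h(-4d)\gg\log(d)^k$, and the second inequality follows since $k>\frac r2$.

(3) Corollary~\ref{cor:torsion} applies, because $v(Av+u)\ll Y^2$ while $d\asymp Y^4$.

To pass from pairs to discriminants we argue as in \cite{Blum, GouveaMazur}. A given $d$ has $O_{\varepsilon_2}(d^{\varepsilon_2})$ divisors $v$, and each of them allows at most three values of $u$. Taking $Y$ to be a small constant multiple of $X^{\frac14}$, so that $4d<X$, we obtain \eqref{eq:count}.

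For the last assertion, write $N:=N(E)$. For $K=\Q(\sqrt{-d})$, the root number over $K$ is a product of local factors:
$$w(E)\,w(E_{-4d})=w(E/K)=-\prod_{\mathfrak p\mid N}w(E/K_{\mathfrak p});$$
see \cite[Sections~2.1--2.3]{KD}. So for $d>0$, the sign $w(E_{-4d})$ depends only on the classes of $d$ in $\Q_p^\times/\Q_p^{\times2}$ for $p\mid N$. By sign-suitability, there is a positive square-free $d_0\equiv1,2\pmod4$ with $w(E_{-4d_0})=1$. Repeat the argument above with $v_0:=d_0$ and $M_0:=4Nd_0$. Proposition~\ref{prop:sieve} applies because
$$d_E(1,d_0)/d_0=1+a_4d_0^2-a_6d_0^3\equiv1\pmod{M_0}.$$
The resulting pairs have $u$ odd, $a_4v$ even, and $d=d_0m$ with $m\equiv1\pmod{4N}$. Thus $-4d$ is again fundamental, and (1)--(3) hold as before. Since $m$ is a square in $\Q_p$ for every $p\mid N$, we have $w(E_{-4d})=1$. The rank of $E_{-4d}$ is positive by (1) and even by the Parity Conjecture.
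\end{proof}

\appendix
\section{Discussion of the hypothesis on the root number}\label{Appendix}

Here we compare sign-suitability with the hypothesis of \cite{Blum}. Recall that if $\chi$ is a primitive quadratic character whose conductor is \emph{coprime to} $N(E)$, then the twist of $E$ by $\chi$ has root number
\begin{equation}\label{eq:coprime}
\chi(-N(E))\,w(E);
\end{equation}
see \cite[Section~2.4]{KD}.

\begin{proposition}\label{prop:sign}
If $N(E)$ is neither a square nor twice a square, then $E$ is sign-suitable. The curve $y^2+xy+y=x^3+x^2+3x-5$, of conductor $2\cdot13^2$, is not sign-suitable.
\end{proposition}

\begin{proof}
In the first case, the odd part of $N(E)$ is not a square, and the conductor $N'$ of $E_{-4}$ has the same odd part. By quadratic reciprocity and Dirichlet's theorem, there is a prime $q\equiv1\pmod8$ with $\big(\frac{N'}q\big)=w(E_{-4})$. Applying \eqref{eq:coprime} to $E_{-4}$ gives $w(E_{-4q})=1$.

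The second curve has $c_4=-11\cdot13$, $c_6=5239$, and $\Delta=-2^3\cdot13^3$. Its reduction is therefore multiplicative at $2$ and of type III at $13$. Let $-4d<0$ be fundamental. We read off the local root numbers $w_p$ of $E_{-4d}$ from \cite[Theorem~2.3]{KD}, in terms of Hilbert symbols.
\begin{itemize}
\item At infinity, $w_\infty=-1=(-1,-d)_\infty$.
\item At $p\nmid26$, the reduction is good with $w_p=1$ if $p\nmid d$, and of type $\mathrm I_0^*$ with $w_p=\big(\frac{-1}p\big)$ if $p\mid d$. In both cases $w_p=(-1,-d)_p$.
\item At $2$ the twist is ramified, so the reduction is additive and potentially multiplicative. Hence $w_2=(-1,-c_6(E_{-4d}))_2=(-1,5239\,d)_2=(-1,-d)_2$, as $-5239\equiv1\pmod 8$.
\item At $13$ the type is III or $\mathrm{III}^*$, so $w_{13}=\big(\frac{-2}{13}\big)=-1=-(-1,-d)_{13}$.
\end{itemize}
By the product formula for Hilbert symbols, $w(E_{-4d})=-1$.
\end{proof}

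Sign-suitability does not depend on the model, and every curve has a model with $4N(E)\mid a_4,a_6$. So the hypotheses of \cite{Blum} do not guarantee the sign used there. The obstruction disappears if odd discriminants are allowed.

\begin{proposition}\label{prop:odd}
Assume the Parity Conjecture. Suppose that $N(E)$ is twice a square and that $4N(E)\mid a_4,a_6$. Then there are $\gg_{\varepsilon_2}X^{\frac12-\varepsilon_2}$ fundamental discriminants $-X<-d<0$, with $d=d_E(u,v)$ and $u,v>0$, for which $r_\Q(E_{-4d})\ge2$ and properties \textup{(1)--(3)} of Theorem~\ref{thm:main} hold with $h(-d)$ and $\CL(-d)$ in place of $h(-4d)$ and $\CL(-4d)$.
\end{proposition}

\begin{proof}
By \eqref{eq:coprime}, the primes $d_0\nmid N(E)$ in one of the classes $3,7\pmod8$ satisfy $w(E_{-4d_0})=1$. Use such a $d_0$ in the last paragraph of the proof of Theorem~\ref{thm:main}. This gives the required number of square-free $d\equiv3\pmod4$, with $u$ and $v$ odd, property (1), and rank at least $2$. Property (2) follows as before, since $h(-4d)\le3h(-d)$ by \cite[Theorem~7.24]{Cox}.

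For (3), take $R:=\Z\big[\frac{1+\sqrt{-d}}2\big]$ in Section~\ref{sec2}. Lemma~\ref{lem:ideal} is unchanged. So is the proof that $P\mapsto[I(P)]$ is a homomorphism, once we know that $\mathfrak a:=(n,b-\sqrt{-d})$ still has norm $n$. Write $b^2+d=nc$. Gauss's lemma gives $\mathfrak a\bar{\mathfrak a}=n\,(n,2b,c)$. No odd prime divides $n$, $b$, and $c$, because $d$ is square-free. If $n$ is even, then $C$ and $A$ are odd. As $a_4$ is even, the last two factors in \eqref{eq:divide} are then $2$-adic units. Hence $b^2+d\equiv v^4y^2+d\equiv n\pmod{2n\Z_2}$, and $c$ is odd. Thus $\Nm\mathfrak a=n$ in all cases.

Finally, an affine torsion point has $4<n<d/4$ when $Y$ is large. A generator of $\mathfrak a$ would have norm less than $d/4$, so it would be a rational integer. That integer would divide $b-\sqrt{-d}$ in $R$, and hence divide $2$, contradicting $n>4$. So the homomorphism is injective on $\Etor$.
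\end{proof}

\end{document}
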